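# An elementary proof of the Chung–Li theorem on homoclinic groups and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Li showed that the homoclinic group of an expansive algebraic action of a polycyclic-by-finite group determines the entropy, the IE group, and whether the action has completely positive entropy. We give a short proof of all four parts of their theorem. It uses no von Neumann algebras, no addition formula, no theorems of local entropy theory, and no product formula for Pinsker algebras.

## 1. Introduction

An *algebraic action* is an action of a countable group $\Gamma$ on a compact metrizable abelian group $X$ by continuous automorphisms. It is *expansive* if some neighbourhood of $0$ contains no nonzero orbit. Its *homoclinic group* is
$$\Delta(X)=\{x\in X: sx\to0\text{ as }s\to\infty\}.$$
The entropy $h$, the set $\mathrm{IE}(X)$ and completely positive entropy (CPE) are recalled in §2.

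**Theorem** (Chung–Li [CL, Theorem 1.2]). *Let $\Gamma$ be a countable amenable group with $\mathbb Z\Gamma$ left Noetherian, and let $X$ be an expansive algebraic action of $\Gamma$.*

1. *If $G$ is a $\Gamma$-invariant subgroup of $\Delta(X)$ with the same closure as $\Delta(X)$, then $h(X)=h(\widehat G)$, where $G$ is taken discrete.*
2. *$\Delta(X)$ is a dense subgroup of $\mathrm{IE}(X)$.*
3. *$h(X)>0$ if and only if $\Delta(X)\ne\{0\}$.*
4. *The action has CPE for Haar measure if and only if $\Delta(X)$ is dense in $X$.*

Polycyclic-by-finite groups are amenable, and their integral group rings are left Noetherian by Hall's theorem [Ha].

### Previous proofs

For $\Gamma=\mathbb Z^d$, Lind and Schmidt [LS] proved (3) and (4), and Einsiedler and Schmidt [ES] proved (1) for $G=\Delta(X)$. Both use commutative algebra.

The general proof in [CL] (see also [KL, Chapter 13]) uses:

- Elek's theorem on $\ell^2$ zero divisors, proved with the group von Neumann algebra;
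- the Yuzvinskii addition formula for amenable groups;
- Peters' entropy formula;
- the theory of topological and measure IE-tuples, including their product formulas;
- the Glasner–Thouvenot–Weiss and Danilenko product formula for Pinsker algebras.

Meyerovitch [Me] obtained homoclinic points from positive entropy by a short pigeonhole argument, assuming pseudo-orbit tracing. An example of Bhattacharya shows that this assumption can fail for polycyclic groups; see [BGL, §1].

Barbieri, García-Ramos and Li [BGL] replaced that assumption by the strong topological Markov property, and so reproved and extended (2)–(4). This is the simplest earlier route to those parts that I know. It uses von Neumann algebras to establish the Markov property, as well as local entropy theory and the results of [CL] on measure-theoretic CPE. Their theorem does not include (1). Salo and Törmä [ST] have related results for group shifts. Hayes [H] extended the "if" part of (4) to sofic groups and square-summable homoclinic points.

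### What is new

The contribution is the proof. Three elementary arguments replace the machinery above.

- **A gap lemma** (Lemma 3). In a finitely generated action of finite entropy, a nonzero summable homoclinic point cannot have a uniformly small orbit, even if the action is not expansive. The proof inverts a diagonally dominant matrix. This replaces the von Neumann algebra arguments.
- **A pigeonhole argument in a quotient** (Proposition 4). For $Y=\overline{\Delta(X)}$, it gives $h(X/Y)=0$ and $h(X)=h(Y)$ together. This replaces the addition formula and the Markov property.
- **A bit-guessing argument** (Proposition 7). It shows that sets of zero entropy are invariant under translation by IE points. This replaces measure IE-tuples and the Pinsker product formula.

The gap lemma also shortens the proof of the duality inequality behind (1). Only one half of Peters' formula is then needed, and we prove that half.

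The remaining ideas are known, and are credited where they occur. No result of [CL] or [BGL] is assumed. We use Pontryagin duality, textbook real and Fourier analysis, the basic rules of Shannon entropy, and the standard facts about entropy stated in §2.

## 2. Conventions

Throughout, $\Gamma$ is as in the Theorem, and "action" means algebraic action. An action $Z$ is *finitely generated* if $\widehat Z$ is a finitely generated $\mathbb Z\Gamma$-module. Characters take values in $\mathbb T=\mathbb R/\mathbb Z$, and $|t|$ is the distance from $t\in\mathbb T$ to $0$. Haar probability measure is denoted by $\mu$.

**Entropy.** Fix a translation-invariant compatible metric on $Z$, and write $\|z\|$ for the distance from $z$ to $0$. Subgroups get the restricted metric, and quotients get the quotient metric.

For finite $F\subset\Gamma$ put $\|z\|_F=\max_{s\in F}\|sz\|$. A set is *$(F,\varepsilon)$-separated* if $\|z-z'\|_F>\varepsilon$ for all distinct $z,z'$ in it. Let $\operatorname{sep}_Z(F,\varepsilon)$ be the largest size of such a set. Fix a Følner sequence $(F_n)$, so that $|KF_n\setminus F_n|=o(|F_n|)$ for each finite $K$. Then
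$$h(Z)=\sup_{\varepsilon>0}\ \limsup_n\frac{\log\operatorname{sep}_Z(F_n,\varepsilon)}{|F_n|},$$
independently of the metric and the Følner sequence.

For a Borel set $B$ put
$$h_\mu(B)=\lim_n\frac1{|F_n|}H_\mu\Big(\bigvee_{s\in F_n}s^{-1}\{B,B^c\}\Big).$$
The action has *CPE* if $h_\mu(B)=0$ implies $\mu(B)\in\{0,1\}$. We use once the standard inequality $h_\mu(B)\le h(Z)$, which is part of the variational principle [MO, Theorem 5.2.7].

**IE points.** A point $x$ belongs to $\mathrm{IE}(X)$ if for every $\varepsilon>0$ there is $\beta>0$ with the following property. For every sufficiently left invariant finite $F\subset\Gamma$, there are $D\subset F$ with $|D|\ge\beta|F|$ and points $x_\omega\in X$, indexed by $\omega\in\{0,1\}^D$, such that
$$\|sx_\omega-\omega_sx\|\le\varepsilon\qquad(s\in D).\tag{IE}$$
This is the definition in [CL], with balls as neighbourhoods. The triangle inequality shows that $\mathrm{IE}(X)$ is closed.

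**Sparse sets.** Let $K\subset\Gamma$ be finite and symmetric, with $1\in K$. Call $D$ *$K$-sparse* if $s\notin Kt$ for all distinct $s,t\in D$. A maximal $K$-sparse subset $D$ of a finite set $F$ satisfies $F\subset KD$, so $|D|\ge|F|/|K|$.

**Summable points.** A point $z\in Z$ is *summable* if $\sum_{s\in\Gamma}|\varphi(sz)|<\infty$ for every $\varphi\in\widehat Z$. These points form an invariant subgroup $\Delta^1(Z)$ of $\Delta(Z)$. Continuous equivariant homomorphisms preserve summability. Since characters of closed subgroups extend, a point of a closed invariant subgroup is summable there exactly when it is summable in $Z$.

For finite $E\subset\Delta^1(Z)$ and any $S\subset\Gamma$, put
$$E[S]=\Big\{\sum_{t\in S}t^{-1}e_t:\ e_t\in E\Big\}.$$
These series converge absolutely under every character, so they define points of $Z$.

**Lemma 1.** *Given a finite $E\subset\Delta^1(Z)$ and $\varepsilon>0$, there is a finite symmetric set $K=K(E,\varepsilon)$ containing $1$ such that*
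$$\|sz\|\le\varepsilon\qquad\text{whenever }S\subset\Gamma,\ z\in E[S],\ s\notin KS.$$

*Proof.* Choose a finite $W\subset\widehat Z$ and $\eta>0$ such that $\|z\|\le\varepsilon$ whenever $|\varphi(z)|\le\eta$ for all $\varphi\in W$. Choose $K$ with $\sum_{e\in E}\sum_{r\notin K}|\varphi(re)|\le\eta$ for all $\varphi\in W$. If $s\notin KS$, the elements $st^{-1}$ with $t\in S$ are distinct and lie outside $K$. Hence $|\varphi(sz)|\le\eta$ for all $\varphi\in W$. ∎

**Coordinates.** Let $I=\Gamma\times\{1,\dots,k\}$, and let $\Gamma$ act on functions on $I$ by $(tu)(s,i)=u(st,i)$. The finitely supported functions $a:I\to\mathbb Z$ form a free $\mathbb Z\Gamma$-module of rank $k$. It is the dual of $\mathbb T^I$ under the pairing $\langle a,z\rangle=\sum_{\iota\in I}a(\iota)z(\iota)$. We use the same notation for the pairing of the real spaces $\ell^1(I)$ and $\ell^\infty(I)$.

Suppose that the translates of $\varphi_1,\dots,\varphi_k\in\widehat Z$ separate points, as happens when they generate $\widehat Z$. Setting $z(s,i)=\varphi_i(sz)$ identifies $Z$ with a closed invariant subgroup of $\mathbb T^I$. Its annihilator $Z^\perp$ is a submodule of $(\mathbb Z\Gamma)^k$, and $Z$ is the annihilator of $Z^\perp$.

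Let $\pi:\mathbb R^I\to\mathbb T^I$ be reduction modulo $1$, and let $\tilde z$ be the lift of $z$ with values in $[-\frac12,\frac12)$. Then $z$ is summable exactly when $\tilde z\in\ell^1(I)$.

## 3. Expansion in summable points

The following lemma condenses the arguments of [CL, Theorem 3.1 and Lemma 5.4], which build on [LS] and [DS].

**Lemma 2.** *An expansive action $X$ is a closed invariant subgroup of a finitely generated action $\Omega$ such that $\Omega=E[\Gamma]$ for some finite $E\subset\Delta^1(\Omega)$. Moreover, $\Delta(X)=\Delta^1(X)$, and this is a finitely generated $\mathbb Z\Gamma$-module.*

*Proof.* Take a neighbourhood of $0$ containing no nonzero orbit. It contains the common kernel of finitely many characters, whose translates therefore separate points. So we may assume $X\subset\mathbb T^I$.

Suppose that $u\in\ell^\infty(I)$ satisfies $\langle a,u\rangle=0$ for all $a\in X^\perp$. Then $\pi(\lambda u)\in X$ for every real $\lambda$. Expansiveness gives $\pi(\lambda u)=0$ for all small $\lambda$, so $u=0$. By Hahn–Banach, the real span of $X^\perp$ is dense in $\ell^1(I)$, and hence so is its rational span. Thus there are an integer $N\ge1$ and $a_1,\dots,a_k\in X^\perp$ with
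$$\|N^{-1}a_i-\delta_{(1,i)}\|_1\le\frac1{2k}.$$

Define $(Au)(s,i)=\langle a_i,su\rangle$. The operator $A$ commutes with $\Gamma$. On both $\ell^1(I)$ and $\ell^\infty(I)$ we have $\|N^{-1}A-\mathrm{Id}\|\le\frac12$, so $A$ is invertible on both. It has integer coefficients, so it also acts on $\mathbb T^I$. Put
$$\Omega=\{x\in\mathbb T^I:Ax=0\},\qquad w_i=A^{-1}\delta_{(1,i)}\in\ell^1(I),$$
$$E=\Big\{\sum_{i=1}^k n_i\pi(w_i):\ n_i\in\mathbb Z,\ |n_i|\le N\Big\}.$$
Then $\Omega$ is finitely generated, $X\subset\Omega$, and $E\subset\Delta^1(\Omega)$.

For $x\in\Omega$, the function $v=A\tilde x$ is integer valued and bounded by $N$. Coordinatewise,
$$\tilde x=\sum_{(t,i)\in I}v(t,i)\,t^{-1}w_i,$$
because both sides are bounded and $A$ sends both to $v$. Hence $x\in E[\Gamma]$.

If $x$ is homoclinic, then $\tilde x$ vanishes at infinity. So does $v$, which therefore has finite support. Thus $\Delta(X)$ lies in the module generated by $E$. It consequently consists of summable points, and it is finitely generated because $\mathbb Z\Gamma$ is Noetherian. ∎

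## 4. The gap lemma

We will work with $\Omega/X$ and $\widehat G$, which we do not know to be expansive. The next lemma is the substitute for expansiveness. Its conclusion is a summable version of the homoclinic expansiveness of [CCL]; compare also [CL, Proposition 4.3 and Theorem 4.11].

**Lemma 3.** *Let $Z$ be a finitely generated action with $h(Z)<\infty$. There is $c>0$ such that $\sup_s\|sz\|>c$ for every nonzero $z\in\Delta^1(Z)$.*

*Proof.* Embed $Z$ in $\mathbb T^I$. Since $\mathbb Z\Gamma$ is Noetherian, $Z^\perp$ has finitely many generators $b_1,\dots,b_l$. The invariant real vector space
$$V=\{v\in\ell^1(I):\langle b_j,sv\rangle=0\text{ for all }j\text{ and }s\}$$
satisfies $\pi(V)\subset Z$.

Choose $\eta>0$ with $\eta\|b_j\|_1<1$ for all $j$. Choose $c>0$ such that $\|z\|\le c$ implies $|z(1,i)|\le\eta$ for all $i$. Suppose that $z$ is summable and $\sup_s\|sz\|\le c$. Then $\|\tilde z\|_\infty\le\eta$, so each $\langle b_j,s\tilde z\rangle$ is an integer of modulus less than $1$. Hence $\tilde z\in V$. It remains to show that $V=\{0\}$.

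Otherwise, translating and rescaling gives $v\in V$ and an index $i$ with $v(1,i)=1$. Choose a finite symmetric $K\ni1$ with $\sum_{s\notin K}|v(s,i)|\le\frac12$. Given a finite $F$, take a $K$-sparse $D\subset F$ with $|D|\ge|F|/|K|$. The matrix
$$\big(v(st^{-1},i)\big)_{s,t\in D}$$
has diagonal entries $1$, and in each row the other entries have absolute sum at most $\frac12$. So it is invertible. Considering the points $\pi\big(\sum_{t\in D}\lambda_t\,t^{-1}v\big)$ with $\lambda_t\in\mathbb R$, we see that
$$Z\to\mathbb T^D,\qquad z\mapsto(z(s,i))_{s\in D}$$
is onto.

Given $m\ge2$, choose $\varepsilon>0$ such that $\|z\|\le\varepsilon$ implies $|z(1,i)|<1/m$. Taking one preimage of each point of $(\frac1m\mathbb Z/\mathbb Z)^D$ gives $\operatorname{sep}_Z(F,\varepsilon)\ge m^{|F|/|K|}$ for every $F$. Hence $h(Z)\ge(\log m)/|K|$. As $K$ does not depend on $m$, this contradicts $h(Z)<\infty$. ∎

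## 5. Homoclinic points carry all the entropy

Sorting points by their behaviour near the boundary of a Følner set is a familiar device [Sc, Me, BGL]. Here we apply it to truncated expansions, viewed in $\Omega/X$.

**Proposition 4.** *Let $X$ be expansive and $Y=\overline{\Delta(X)}$. Then $h(X/Y)=0$ and $h(X)=h(Y)$.*

*Proof.* Take $\Omega$ and $E$ from Lemma 2, and let $q:\Omega\to Z=\Omega/X$ be the quotient map. Fix $\varepsilon>0$, let $K=K(E,\varepsilon/2)$, and let $F\subset\Gamma$ be finite. For each $x\in\Omega$, choose an expansion and split it as
$$x=x'+x'',\qquad x'\in E[KF],\quad x''\in E[\Gamma\setminus KF].$$
Since $K$ is symmetric, $F$ does not meet $K(\Gamma\setminus KF)$. So Lemma 1 gives
$$\|sx''\|\le\varepsilon/2\quad(s\in F),\qquad\qquad\|sx'\|\le\varepsilon/2\quad(s\notin K^2F).\tag{a}$$

The first bound shows that $\operatorname{sep}_Z(F,\varepsilon)\le|E|^{|KF|}$. As $\varepsilon$ is arbitrary, $h(Z)\le\log|E|$. Also $\widehat Z$ is a submodule of $\widehat\Omega$, so it is finitely generated. Let $c$ be the constant of Lemma 3 for $Z$, and assume from now on that $\varepsilon\le c$.

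Put $\partial F=K^2F\setminus F$. For $x\in X$ we have $q(x')=-q(x'')$, so the two bounds in (a) together give
$$\|s\,q(x')\|\le\varepsilon/2\qquad(s\notin\partial F).\tag{b}$$
Partition $Z$ into $m=m(\varepsilon)$ cells of diameter at most $\varepsilon$. Sort the points $x\in X$ into at most $m^{|\partial F|}$ classes, according to which cell contains $s\,q(x')$ for each $s\in\partial F$.

Suppose that $x$ and $r$ are in the same class. Then $\|s\,q(x'-r')\|\le\varepsilon\le c$ for every $s\in\Gamma$: on $\partial F$ by the definition of the classes, and elsewhere by (b). The point $x'-r'$ is summable, being a finite sum of summable points. Lemma 3 therefore gives $q(x'-r')=0$. Thus
$$y:=x'-r'\in\Delta(X),\qquad\|x-r-y\|_F=\|x''-r''\|_F\le\varepsilon.$$

Let $R$ contain one point of each class. We have shown that every point of $X$ is within $\varepsilon$ of $R+Y$ for $\|\cdot\|_F$. It is then within $2\varepsilon$ of $R+Q$, where $Q$ is a maximal $(F,\varepsilon)$-separated subset of $Y$. Therefore
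$$\operatorname{sep}_{X/Y}(F,2\varepsilon)\le m^{|\partial F|},\qquad
\operatorname{sep}_X(F,4\varepsilon)\le m^{|\partial F|}\operatorname{sep}_Y(F,\varepsilon).$$
Since $|\partial F_n|=o(|F_n|)$, we get $h(X/Y)=0$ and $h(X)\le h(Y)$. The reverse inequality holds because $Y\subset X$. ∎

## 6. The duality inequality

The next inequality is essentially [CL, Corollary 9.5]. Step 1 replaces the counting argument given there. Step 2 proves the half of Peters' formula [P] that we need.

**Proposition 5.** *Let $Z$ be a finitely generated action, and let $G$ be a countable invariant subgroup of $\Delta^1(Z)$, taken discrete. Then $h(\widehat G)\le h(Z)$.*

*Proof.* We may assume $h(Z)<\infty$. Let $c$ be as in Lemma 3.

*Step 1.* Let $E\subset G$ be finite and $K=K(E,c/2)$. Distinct points $z,z'\in E[F_n]$ satisfy $\|s(z-z')\|>c$ for some $s$, and Lemma 1 forces $s\in KF_n$. So $|E[F_n]|\le\operatorname{sep}_Z(KF_n,c)$. The sets $KF_n$ form a Følner sequence with $|KF_n|/|F_n|\to1$. Hence
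$$\limsup_n\frac{\log|E[F_n]|}{|F_n|}\le h(Z).\tag{c}$$

*Step 2.* Fix $\varepsilon>0$. Choose a finite $W\subset G$ and $m\ge2$ such that $\chi\in\widehat G$ has $\|\chi\|\le\varepsilon/2$ whenever $|\chi(g)|\le1/m$ for all $g\in W$. For finite $F\subset\Gamma$ put
$$U=\{\chi\in\widehat G:\ |\chi(s^{-1}g)|\le1/m\text{ for all }s\in F,\ g\in W\}.$$
The translates of $U$ by the points of an $(F,\varepsilon)$-separated set are disjoint, so $\operatorname{sep}_{\widehat G}(F,\varepsilon)\le1/\mu(U)$.

Partition $\mathbb T$ into arcs $J_1,\dots,J_m$ of length $1/m$, one of them centred at $0$. Given $\delta>0$, choose $N$ so large that $p(t)=\cos^{2N}(\pi t)$ satisfies
$$\sum_{j=1}^m\sup_{J_j}p^2\le1+\delta.$$
Put
$$P(\chi)=\prod_{s\in F,\ g\in W}p\big(\chi(s^{-1}g)\big),\qquad
E=\Big\{\sum_{g\in W}n_gg:\ n_g\in\mathbb Z,\ |n_g|\le N\Big\}.$$

Partition $\widehat G$ into cells by specifying the arc containing $\chi(s^{-1}g)$ for each $(s,g)\in F\times W$. Each cell lies in a translate of $U$. Bounding $P^2$ on each cell and summing gives
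$$\int P^2\,d\mu\le(1+\delta)^{|F||W|}\mu(U).$$
On the other hand, $p$ is a trigonometric polynomial of degree $N$, so the Fourier coefficients of $P$ are supported in $E[F]$. They sum to $P(0)=1$. By Cauchy–Schwarz and Parseval,
$$1\le|E[F]|\int P^2\,d\mu.$$
Combining these estimates,
$$\operatorname{sep}_{\widehat G}(F,\varepsilon)\le(1+\delta)^{|F||W|}\,|E[F]|.$$
The set $E$ does not depend on $F$, and $W$ does not depend on $\delta$. Take $F=F_n$, apply (c), and let $\delta\to0$. As $\varepsilon$ is arbitrary, $h(\widehat G)\le h(Z)$. ∎

## 7. IE points

In this section $X$ is any action. The first lemma is known; part (i) follows [CL, Proposition 7.10].

**Lemma 6.**

(i) *$\Delta^1(X)\subset\mathrm{IE}(X)$.*

(ii) *If a closed invariant subgroup $X_0$ does not contain $\mathrm{IE}(X)$, then $h(X/X_0)>0$.*

*Proof.* (i) Let $x$ be summable, let $\varepsilon>0$, and put $K=K(\{0,x\},\varepsilon)$. Given $F$, take a $K$-sparse $D\subset F$ with $|D|\ge|F|/|K|$, and put $x_\omega=\sum_{t\in D}\omega_t\,t^{-1}x$. Lemma 1 with $S=D\setminus\{s\}$ gives (IE).

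(ii) Take $x\in\mathrm{IE}(X)\setminus X_0$ and $\varepsilon=\frac14\|x+X_0\|$. The $2^{|D|}$ points $x_\omega$ in (IE) have distinct, $(F,\varepsilon)$-separated images in $X/X_0$. So $h(X/X_0)\ge\beta\log2$. ∎

**Proposition 7.** *If $B\subset X$ is Borel and $h_\mu(B)=0$, then $\mu(B\,\triangle\,(B-x))=0$ for every $x\in\mathrm{IE}(X)$.*

*Proof.* Put $f=1_B$ and
$$\theta(u)=\int|f(z+u)-f(z)|\,d\mu(z).$$
The function $\theta$ is continuous, by continuity of translation in $L^1$, and $\theta(0)=0$. Suppose that $\theta(x)=4\delta>0$ for some $x\in\mathrm{IE}(X)$. Choose $\varepsilon>0$ such that
$$\|u\|\le\varepsilon\quad\Longrightarrow\quad\theta(u)\le\delta\ \text{ and }\ \theta(x+u)\ge3\delta.$$
Take $\beta$, $D$ and $x_\omega$ as in (IE), for $F=F_n$ with $n$ large.

Choose $z\in X$ according to $\mu$, and independently choose $\omega\in\{0,1\}^D$ uniformly. Let
$$\xi_s=f\big(s(z+x_\omega)\big)\qquad(s\in D).$$
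Knowing $z$ and $\xi$, guess that $\omega_s=|\xi_s-f(sz)|$. Conditionally on $\omega$, this guess equals $1$ with probability $\theta(sx_\omega)$. By (IE), that probability is at most $\delta$ if $\omega_s=0$, and at least $3\delta$ if $\omega_s=1$. So the guess is wrong with probability at most
$$\tfrac12\delta+\tfrac12(1-3\delta)=\tfrac12-\delta.$$
The indicator $e_s$ of a wrong guess therefore has Shannon entropy at most $\log2-\kappa$, where $\kappa>0$ depends only on $\delta$.

Together, $z$, $\xi$ and $(e_s)_{s\in D}$ determine $\omega$. Hence
$$|D|\log2=H(\omega\mid z)\le H(\xi)+\sum_{s\in D}H(e_s)\le H(\xi)+|D|(\log2-\kappa).$$
Since $z+x_\omega$ has distribution $\mu$ and $D\subset F_n$, it follows that
$$H_\mu\Big(\bigvee_{s\in F_n}s^{-1}\{B,B^c\}\Big)\ge H(\xi)\ge\kappa|D|\ge\kappa\beta|F_n|.$$
This contradicts $h_\mu(B)=0$. ∎

## 8. Proof of the Theorem

Put $Y=\overline{\Delta(X)}$. By Lemma 2, $X$ is finitely generated and $\Delta(X)=\Delta^1(X)$ is a finitely generated module. By Proposition 4, $h(X/Y)=0$ and $h(X)=h(Y)$.

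**(1)** As in [CL], we apply the duality inequality in both directions. The submodule $G$ of $\Delta(X)$ is finitely generated, hence countable. Proposition 5 gives $h(\widehat G)\le h(X)$.

Since $G$ is dense in $Y$, restriction of characters embeds $\widehat Y$ equivariantly in the finitely generated action $\widehat G$. The image consists of summable points. Indeed, the characters of $\widehat G$ are the evaluations at points $g\in G$, and for $\varphi\in\widehat Y$,
$$\sum_s|(s\varphi)(g)|=\sum_s|\varphi(s^{-1}g)|<\infty$$
because $g$ is summable. Proposition 5, applied to $\widehat Y\subset\Delta^1(\widehat G)$, gives $h(Y)\le h(\widehat G)$. Thus
$$h(X)=h(Y)\le h(\widehat G)\le h(X).$$

**(2)** Since $\mathrm{IE}(X)$ is closed, Lemma 6(i) gives $Y\subset\mathrm{IE}(X)$. Since $h(X/Y)=0$, Lemma 6(ii) gives $\mathrm{IE}(X)\subset Y$. So $\mathrm{IE}(X)=Y$.

**(3)** If $\Delta(X)=\{0\}$, then $h(X)=h(Y)=0$. Otherwise $\mathrm{IE}(X)\ne\{0\}$, and Lemma 6(ii) with $X_0=\{0\}$ gives $h(X)>0$.

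**(4)** Suppose that $Y\ne X$. The nontrivial compact group $X/Y$ has a Borel set of Haar measure strictly between $0$ and $1$. Its preimage $B\subset X$ has the same measure, and $h_\mu(B)\le h(X/Y)=0$. So the action does not have CPE.

Conversely, suppose that $Y=X$ and $h_\mu(B)=0$. By (2) and Proposition 7, $\mu(B\,\triangle\,(B-x))=0$ for every $x\in X$. Integrating over $x$ gives $2\mu(B)(1-\mu(B))=0$. So the action has CPE. ∎
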